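\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ap}{\mathrm{a}}
\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{center}
{\Large\bf Selection of the energy-conserving motion\\[0.5ex]
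in the fall of an inextensible folded string}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The equations of an inextensible string have infinitely many solutions in which a vertical string falls with a sharp fold.
A classical question asks which of them describes a string with a narrow fold.
We prove that it is the energy-conserving one, whose free end falls faster than a free body.
Every strong solution which starts near this motion in the energy norm stays near it, on any compact time interval before the fold reaches the free end, with constants independent of the curvature.
Release from rest is included when the tension is non-negative.
For each shape of a moving fold we also construct smooth solutions which exist on such an interval uniformly in the width of the fold, and we find the evolution of the shape in closed form.
\end{abstract}

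\section{Introduction}
We study a homogeneous inextensible string which is attached to a support at one end and folded back on itself.
Its length and density are normalized to one.
The position $\bx(s,t)\in\mathbb{R}^3$ and the tension $\tau(s,t)$, as functions of the time $t$ and the arc length $s\in[0,1]$ from the free end, obey
\begin{equation}\label{Eq}
\begin{cases}
\ddot{\bx}=(\tau\bx')'-g\be,\quad |\bx'|=1 &\mbox{in}\quad(0,1)\times(0,T),\\
\bx(1,t)=\bm0,\quad \tau(0,t)=0 &\mbox{for}\quad 0<t<T.
\end{cases}
\end{equation}
Dots and primes stand for $\dt$ and $\ds$, the vector $\be=(0,0,1)$ points upward, and $g\in\{0,1\}$.
For a smooth solution the constraint determines the tension through
\begin{equation}\label{BVP}
-\tau''+|\bx''|^2\tau=|\dot{\bx}'|^2,\qquad \tau(0,t)=0,\quad \tau'(1,t)=g\be\cdot\bx'(1,t).
\end{equation}

A vertical string with a sharp fold at $s=\sigma(t)$ is given by
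\begin{equation}\label{Fold}
\bar{\bx}(s,t)=\bigl(\sigma(t)-1+|s-\sigma(t)|\bigr)\be.
\end{equation}
Put $c=-\dot\sigma$.
The leg $s>\sigma$ is at rest, and the leg $s<\sigma$ descends with speed $2c$.
For \emph{every} smooth function $\sigma$ with values in $(0,1)$, \eqref{Fold} solves \eqref{Eq} in the sense of distributions, with a piecewise linear tension whose limits at the fold satisfy
\[
\tau_-=(2\dot c-g)\sigma,\qquad \tau_-+\tau_+=2c^2.
\]
The energy changes at the rate $c(\tau_--\tau_+)$.
Hence the motion remains undetermined even if the tension is required to be non-negative and the energy to be non-increasing.
The choice $\tau_-=0$ gives free fall and dissipates energy.
The choice $\tau_-=\tau_+$ conserves energy and gives
\begin{equation}\label{ODE}
\dot\sigma=-c,\qquad 2\dot c=g+\frac{c^2}{\sigma},\qquad (\sigma,c)|_{t=0}=(\sigma^\ini,c^\ini),
\end{equation}
\begin{equation}\label{FoldT}
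\bar\tau(s,t)=\begin{cases}c^2s/\sigma&\mbox{for}\quad s\leq\sigma,\\ c^2+g(s-\sigma)&\mbox{for}\quad s\geq\sigma.\end{cases}
\end{equation}
We always assume $0<\sigma^\ini<1$, $c^\ini\geq0$, and $g+c^\ini>0$.
Since $2\sigma c^2+g\sigma^2$ is constant, the fold reaches the free end at a finite time $T_*$, near which $\sigma\simeq(T_*-t)^{2/3}$ and $c\simeq(T_*-t)^{-1/3}$.
This is the crack of the whip.
Our objective is to derive \eqref{ODE} from \eqref{Eq} without postulating any law at the fold.

\medskip
The problem has a long history, which is surveyed by Wong and Yasui \cite{WY}.
Energy-conserving folds were studied by Kucharski \cite{Ku} and Hamel \cite{Ha}.
The experiments of Calkin and March \cite{CM} favor \eqref{ODE} over free fall, as do the later experiments and simulations in \cite{SSST,TPG}.
Conditions at a kink have been discussed from different points of view by Reeken \cite{Re}, Serre \cite{Se}, O'Reilly and Varadi \cite{OV}, and Virga \cite{Vi}.
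Preston \cite[Section 1.2]{Pr} describes both debates.
Dehadrai and Hanna \cite{DH} found numerically that the sharply folded solution predicts several quantities well, but does not account for the unexpectedly slow growth of the largest curvature.

The rigorous theory has not reached this question, as far as we know.
Preston \cite{Pr} proved local existence for $g=0$.
Iguchi and Takayama proved a priori estimates and uniqueness \cite{IT1} and local well-posedness \cite{IT2} under gravity, and treated closed strings in \cite{IT3}.
The existence times and constants in these works depend on norms of the curvature, which diverge as the fold becomes sharp.
The generalized solutions of \c{S}eng\"ul and Vorotnikov \cite{SV} are global, but their theory does not select a motion.
Conservation of energy for smooth solutions does not answer the question either, because energy could pass into rapid oscillations and be lost in the limit.

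\medskip
Our starting point is the key step in the energy estimate of Iguchi and Takayama \cite[Section 6]{IT1}.
A variation $\by$ of the string satisfies $\bx'\cdot\by'=0$ up to an error, and they differentiate this relation in time to remove the worst term containing the variation of the tension.
At a narrow fold the time derivative of $\bx'$ is unbounded.
We therefore differentiate along a vector field which moves with the fold, and we correct the multiplier so that the orthogonality becomes exact.
The unknown tension then drops out.
The correction is controlled by the energy precisely when $\sigma$ solves \eqref{ODE}; see \eqref{Key}.
The resulting functional is a relative energy in the sense of Dafermos \cite{Da} and DiPerna \cite{Di}, and is related to the combination of energy and circulation used for travelling loops by Healey \cite{He}.
To construct solutions we justify an expansion of infinite order by energy estimates, a scheme familiar from nonlinear geometric optics \cite{Gu}.

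\medskip
The results are stated in Section \ref{S2}.
Section \ref{S3} contains an energy identity, from which the stability theorem is derived in Section \ref{S4}.
Approximate solutions with a narrow fold are built in Section \ref{S5}, and the system linearized around them is estimated in Section \ref{S6}.
Section \ref{S7} treats the tension and the higher derivatives.
The construction is completed in Section \ref{S8}.

\medskip
\noindent{\bf Notation}.
Function spaces refer to $s\in(0,1)$ unless stated otherwise, $\|\cdot\|$ is the norm of $L^2$, and $\int$ without limits means $\int_0^1\dd s$.
We put $\tn{\bu}_j=\sum_{i=0}^j\|\dt^i\bu\|_{H^{j-i}}$ and denote the horizontal projection by $\Pi$.
The constants in $\lesssim$, $\simeq$, and $O(\cdot)$ are independent of the solution under consideration and of the width $\delta$ of the fold.
The symbol $O(\delta^\infty)$ means $O(\delta^k)$ for every $k$.

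\section{Main results}\label{S2}
From now on $(\bar{\bx},\bar\tau)$ is given by \eqref{Fold}--\eqref{FoldT}.
By a strong solution on $[0,T_1]$ we mean a solution of \eqref{Eq} with $\bx\in W^{2,\infty}$ and $\tau,\tau'\in L^\infty$ on $(0,1)\times(0,T_1)$.
None of these norms enters the estimate below.

\begin{theorem}\label{Th1}
For any $T<T_*$ there exist positive constants $\epsilon_0$ and $C$ with the following property.
Let $(\bx,\tau)$ be a strong solution on $[0,T_1]$, where $T_1\leq T$, such that
\[
\epsilon:=\|(\bx'-\bar{\bx}')(0)\|+\|(\dot{\bx}-\dot{\bar{\bx}})(0)\|\leq\epsilon_0.
\]
In the case $c^\ini=0$ assume also that $\tau\geq0$.
Then, for $0\leq t\leq T_1$,
\[
\|(\bx'-\bar{\bx}')(t)\|+\|(\dot{\bx}-\dot{\bar{\bx}})(t)\|\leq
\begin{cases}C\epsilon^{1/3}&\mbox{in the case $c^\ini>0$},\\ C\epsilon^{1/36}&\mbox{in the case $c^\ini=0$}.\end{cases}
\]
\end{theorem}

\begin{remark}
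\begin{enumerate}
\item[\rm(1)]
The initial string need not be planar, and its fold may have any shape.
Strings released from rest in the form of narrow catenaries are examples of data with $\epsilon\to0$.
\item[\rm(2)]
As $\epsilon\to0$, the positions converge uniformly to $\bar{\bx}$, whose free end has the downward acceleration $g+c^2/\sigma$.
The force at the support, $(\tau\bx')(1,t)=g\be+\ddt\int\dot{\bx}$, converges to $\bar\tau(1,t)\be$ in the sense of distributions.
Neither free fall nor any other dissipative motion of the form \eqref{Fold} is a limit of such solutions, even in a weak topology.
\end{enumerate}
\end{remark}

We next show that solutions with arbitrarily narrow folds do exist up to any time $T<T_*$.
A \emph{profile} is a map $\bn^\ini\in C^\infty(\mathbb{R};S^2)$ with $\bn^\ini(z)=-\be$ for $z\leq-1$ and $\bn^\ini(z)=\be$ for $z\geq0$.
For $c^\ini>0$ we put
\[
k_-=(\sigma/\sigma^\ini)^{1/2},\qquad k_0=(c^\ini/c)^{1/2},\qquad k_+=k_0^2/k_-,
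\]
and define $J(z,t)>0$, $\bn(z,t)\in S^2$, and $\Sigma(z,t)$ by
\begin{equation}\label{Law}
J(1\pm n_3)=k_\pm(1\pm n_3^\ini),\qquad J\Pi\bn=k_0\Pi\bn^\ini,\qquad \Sigma=\int_0^zJ\,\dd z.
\end{equation}

\begin{theorem}\label{Th2}
Let $c^\ini>0$ and $T<T_*$, and let $\bn^\ini$ be a profile.
For every sufficiently small $\delta>0$ there exists a solution of \eqref{Eq} in $C^\infty([0,1]\times[0,T])$ such that
\[
\bx'(s,0)=\bn^\ini\Bigl(\frac{s-\sigma^\ini}{\delta}\Bigr),\qquad
\dot{\bx}(s,0)=c^\ini(\bx'(s,0)-\be)+O(\delta),
\]
and, uniformly on $[0,1]\times[0,T]$,
\[
\tau\simeq s,\qquad |\bx-\bar{\bx}|+|\tau-\bar\tau|+|\ddot{\bx}(0,t)+(g+c^2/\sigma)\be|\lesssim\delta.
\]
Moreover, there is a function $\sigma^\delta=\sigma+O(\delta)$ such that for $-1\leq z\leq0$
\[
\bx'(\sigma^\delta(t)+\delta\Sigma(z,t),t)=\bn(z,t)+O(\delta),\qquad
\delta\|\bx''(t)\|_{L^\infty}=\kappa(t)+O(\delta),
\]
where $\kappa=k_0\max_zJ^{-2}|\partial_z\bn^\ini|$.
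\end{theorem}

Thus the horizontal width of the fold is proportional to $c^{-1/2}$ at leading order.
The tension at the fold grows like $(T_*-t)^{-2/3}$, whereas the curvature has only half of this exponent.

\begin{corollary}\label{Cor}
Suppose that $n_3^\ini$ is non-decreasing.
For any $\theta>0$ there is a constant $C$ such that
$C^{-1}(T_*-t)^{-1/3}\leq\kappa(t)\leq C(T_*-t)^{-1/3-\theta}$ for $0\leq t<T_*$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[\rm(1)]
The solution of \eqref{ODE} depends continuously on $c^\ini\geq0$.
Taking $c^\ini\to0$ in Theorem \ref{Th2}, with $\delta$ small depending on $c^\ini$, we obtain smooth solutions on $[0,T]$ whose data converge to the folded string at rest.
Hence in both cases of Theorem \ref{Th1} there are solutions with $T_1=T$ and $\epsilon\to0$.
\item[\rm(2)]
The term $O(\delta)$ in the initial velocity is chosen in the proof.
We do not prove that all data near the folded state, for instance the catenaries, generate strong solutions up to the time $T$.
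Theorem \ref{Th1} applies to them as long as a strong solution exists, with $\tau\geq0$ if $c^\ini=0$.
The motion at and after $T_*$ is not treated, and in Corollary \ref{Cor} the limit $\delta\to0$ is taken first.
\end{enumerate}
\end{remark}

Theorem \ref{Th1} is proved in Section \ref{S4}, and the other two results in Section \ref{S8}.

\section{Energy identity around the folded motion}\label{S3}
For Lipschitz functions $\psi$ and $\beta$ of $(s,t)$ we write
\[
D=\dt-\psi\ds,\qquad D_+=\dt+\psi\ds,\qquad \lambda=\beta-\psi',\qquad \rho=2\beta\psi-D\psi.
\]
Suppose that $\ddot{\by}=(\tau_*\by')'+\bm G$, and put $\bw=D\by+\beta\by$ and $p=\tau_*-\psi^2$.
From $D_+D\by=\ddot{\by}-\psi^2\by''-(D_+\psi)\by'$ and $D_+=D+2\psi\ds$ we get
\begin{equation}\label{Eqw}
\begin{cases}
D_+\bw=(p\by')'+\bm G+\rho\by'+(D_+\beta)\by+\beta D\by,\\
\bw'=D(\by')+\lambda\by'+\beta'\by.
\end{cases}
\end{equation}

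In this section and the next, $(\bx,\tau)$ is a strong solution, $\bu=\bx'$, $\by=\bx-\bar{\bx}$, and $\nu=\tau-\bar\tau$.
Off the curve $s=\sigma(t)$, \eqref{Eqw} holds almost everywhere with $\tau_*=\bar\tau$ and $\bm G=(\nu\bu)'$.
Both tangents have unit length, so that
\[
q:=\tfrac12|\by'|^2=\bu\cdot\by'=-\bar{\bx}'\cdot\by',\qquad 0\leq q\leq2.
\]
Integrating the last expression over the two legs, and using $\|\by\|_{L^\infty}^3\leq3\int|\by|^2|\by'|$, we find
\begin{equation}\label{Interp}
\|\by'\|^2\leq6\|\by\|_{L^\infty}\lesssim\|\by\|^{2/3}.
\end{equation}

We call $(\psi,\beta)$ \emph{admissible} if $\psi(0,t)=0$, $\psi(\sigma(t),t)=c(t)$, and $\beta$ is a smooth function of $t$ alone.
Then $p$ vanishes at $s=0$ and $s=\sigma$, and the jumps of $\dot{\bar{\bx}}$ and $\psi\bar{\bx}'$ cancel.
Consequently $\bw$, $p\by'$, and $pq$ are Lipschitz across the fold, and the integrations by parts below produce no terms there.
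On each leg $D(\by')=D\bu$, and the constraint gives $\bu\cdot D\bu=0$.
This yields the almost orthogonality
\begin{equation}\label{Orth}
\bu\cdot\bw'=\lambda q.
\end{equation}

\begin{lemma}\label{LemId}
For an admissible pair we have
\begin{align}
\ddt\int\bigl(\tfrac12|\bw|^2+pq\bigr)&=\int\bigl(Q+(\dot\beta-\beta^2)\by\cdot\bw\bigr)-\int\lambda\tau q-(\psi\tau q)|_{s=1},\label{Id}\\
\ddt\|\by\|^2&=\int\bigl(2\by\cdot\bw-(2\beta+\psi')|\by|^2\bigr),\label{Idy}
\end{align}
where $Q=(\beta+\frac12\psi')|\bw|^2+\rho\,\by'\cdot\bw+\bigl(Dp+(\psi'-2\beta)p+\lambda\bar\tau\bigr)q$.
\end{lemma}

\begin{proof}
Multiply the first equation in \eqref{Eqw} by $\bw$ and integrate by parts.
By \eqref{Orth}, the interior term containing $\nu$ is $-\int\lambda(\tau-\bar\tau)q$.
Since $\by'\cdot\bw'=Dq+2\lambda q$,
\[
-\int p\,\by'\cdot\bw'=-\ddt\int pq+\int\bigl(Dp+(\psi'-2\beta)p\bigr)q+(\psi pq)|_{s=1}.
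\]
There are no boundary terms at $s=0$.
At $s=1$ we have $\bw=-\psi\by'$, and the boundary terms add up to
$-\frac12\psi|\bw|^2+(p\by'+\nu\bu)\cdot\bw+\psi pq=-\psi(\psi^2+p+\nu)q=-\psi\tau q$.
This proves \eqref{Id}.
The identity \eqref{Idy} follows from $\dot{\by}=\bw-\beta\by+\psi\by'$.
\end{proof}

\section{Stability of the folded motion}\label{S4}
\subsection{Proof of Theorem \ref{Th1} in the case $c^\ini>0$}
By \eqref{Interp} and $\dot{\by}=D\by+\psi\by'$, it suffices to prove the following proposition and apply it with $t_0=0$.

\begin{proposition}\label{PropMov}
Let $0\leq t_0<T<T_*$ and $c(t_0)>0$.
There is an admissible pair on $[t_0,T]$ with $p\simeq s(s-\sigma)^2$ such that, for every strong solution,
\[
N^2=\|D\by\|^2+\int pq+\|\by\|^2
\]
satisfies $N(t)\lesssim N(t_0)$ for $t_0\leq t\leq T_1\leq T$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Choice of the pair.
We put
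\[
\beta=\frac{\dot c}{2c},\qquad \psi=\chi_1(s)\beta s+\chi_2(s)\bigl(1-(s-\sigma)^2\bigr)\sqrt{\bar\tau}.
\]
Here $\chi_1$ and $\chi_2$ are smooth cut-off functions with values in $[0,1]$ and disjoint supports.
We require that $\chi_1=1$ near $0$, that $\beta^2s^2\leq\frac12\bar\tau$ on the support of $\chi_1$, and that $\chi_2\in C_0^\infty(0,1)$ equal one near $[\sigma(T),\sigma^\ini]$.
Then $\psi$ is smooth on each side of the fold, $\psi(1,t)=0$, and $p\simeq s(s-\sigma)^2$.
The field $D$ is tangent to the curves $s=0$ and $s=\sigma$, and $\rho$ vanishes on both.
Therefore
\begin{equation}\label{Coef}
|Dp|+\rho^2\lesssim p.
\end{equation}
The one-sided values of $\psi'$ at the fold are $g/(2c)$ and $c/(2\sigma)$, so that \eqref{ODE} gives
\begin{equation}\label{Key}
\lambda(\sigma+0,t)+\lambda(\sigma-0,t)=\frac1{2c}\Bigl(2\dot c-g-\frac{c^2}{\sigma}\Bigr)=0.
\end{equation}
Hence $\gamma=\lambda\operatorname{sgn}(s-\sigma)$ is continuous across the fold, and so is its tangential derivative $D\gamma$.
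Both are Lipschitz and vanish near $s=0$.
With $\eta=\be\cdot\by$ we have $\lambda q=-\gamma\eta'$.

\medskip\noindent
{\bf Step 2.} Correction of the multiplier.
Define
\[
I(s,t)=-\int_0^s\lambda q=\gamma\eta-\int_0^s\gamma'\eta,\qquad \alpha(t)=I(1,t),\qquad \mu=\alpha s-I,
\]
and put $\bW=\bw-\mu\bu+\alpha\bx$ and $b=\psi+\mu$.
These functions are Lipschitz, $\mu$ and $b$ vanish at both ends, and $\bW(1,t)=\bm0$.
Since $\mu'=\alpha+\lambda q$, we have
\begin{equation}\label{Wprime}
\bW'=(\dt-b\ds)\bu+\lambda\by'-\lambda q\bu,\qquad \bu\cdot\bW'=0.
\end{equation}
The two expressions for $I$ give $|\alpha|+|\mu'|\lesssim1$ and $|\alpha|+\|\mu\|\lesssim\|\by\|$, respectively.
If a function $\phi$ is Lipschitz on each side of the fold, then $D\int_0^s\phi=\int_0^s(D\phi-\psi'\phi)$, because the two jump terms cancel.
For $\phi=\gamma\eta'$ the integrand is $(D\gamma)\eta'+\gamma(D\eta)'$, and thus
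\[
DI=(D\gamma)\eta+\gamma D\eta-\int_0^s\bigl((D\gamma)'\eta+\gamma'D\eta\bigr).
\]
At $s=1$ we have $\eta=D\eta=0$ and $DI=\dot\alpha$.
It follows that $|\dot\alpha|+\|D\mu\|\lesssim N$.

\medskip\noindent
{\bf Step 3.} Energy estimate.
We combine \eqref{Eqw} with
\begin{align*}
D_+(\mu\bu)&=\mu D\bu+(2\psi\mu\bu)'+(D\mu-2\psi'\mu)\bu,\\
\mu\bW'&=\mu D\bu-(\mu^2\bu)'+\lambda\mu\by'+(\mu'+\alpha)\mu\bu.
\end{align*}
The terms $\mu D\bu$ cancel in $D_+\bW+\mu\bW'$.
Using Step 2, \eqref{Coef}, and $|D_+\bx|\lesssim1+|D\by|$, we obtain
\[
(\dt+b\ds)\bW=\bigl(p\by'+(\nu-2\psi\mu-\mu^2)\bu\bigr)'+\bm r,\qquad \|\bm r\|\lesssim N.
\]
Multiply by $\bW$ and integrate.
All boundary terms vanish, and the tension disappears by \eqref{Wprime}.
Since $|b'|\lesssim1$ and $\by'\cdot\bW'=(\dt-b\ds)q+O(q)$, the result is
\[
\ddt\int\bigl(\tfrac12|\bW|^2+pq\bigr)=\int(Dp-\mu p')q+O(N^2).
\]
Near $s=0$ we have $\mu=\alpha s$, so that $|\mu p'|\lesssim p$.
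Elsewhere $|p'|q\lesssim\sqrt{pq}$.
The right-hand side is therefore $O(N^2)$.
Finally, $\frac12\|\bW\|^2+\int pq+\|\by\|^2\simeq N^2$, because $\|\bW-D\by\|\lesssim\|\by\|$.
Adding \eqref{Idy} and applying Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Th1} in the case $c^\ini=0$}
Now $g=1$, and $c$ is a smooth odd function with $c=\frac12t+O(t^3)$, so that $\dot c/c$ is not integrable at $t=0$.
We first bound the relative energy by $t^4$ at a small time, and then show that it grows at most like $t^{7/2}$.
In both steps $\lambda\geq0$ and $\psi\geq0$, so that the last two terms in \eqref{Id} can be discarded.
We put $t_1=\epsilon^{1/3}$.
Only an upper bound for the initial distance is used, so we may assume $\epsilon>0$.
All estimates are understood for $t\leq T_1$.

\medskip\noindent
{\bf Step 1.} The interval $[0,t_1]$.
Take $\psi=c\min\{s/\sigma,1\}$ and $\beta=c/\sigma$.
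Then $p\geq0$, $\rho=O(1)$, and the coefficient of $q$ in $Q$ is $O(t)$.
For $H_1=\int(\frac12|\bw|^2+pq)$, Lemma \ref{LemId} and \eqref{Interp} give
\[
\dot H_1\lesssim H_1+t\|\by\|^{2/3}+\|\by\|^{1/3}H_1^{1/2},\qquad \ddt\|\by\|^2\lesssim\|\by\|H_1^{1/2}.
\]
Hence $\Phi=(H_1^3+\|\by\|^4+(t+t_1)^{12})^{1/12}$ satisfies $\dot\Phi\lesssim1+\Phi$ and $\Phi(0)\lesssim t_1$.
Thus $\Phi\lesssim t_1$ on $[0,t_1]$.
As $\bar\tau\leq p+c^2$, this implies
\begin{equation}\label{Early}
\|\by\|\lesssim t_1^3,\qquad\|\by'\|\lesssim t_1,\qquad\|\dot{\by}\|^2+\int\bar\tau q\lesssim t_1^4\qquad\mbox{for}\quad t\leq t_1.
\end{equation}

\medskip\noindent
{\bf Step 2.} The interval $[t_1,t_2]$, where $t_2$ is small and independent of $\epsilon$.
Put $\omega=\dot c/c$ and $\zeta=\dot c(s-\sigma)/c^2$, and take $\beta=\omega/2$ and $\psi=cB(\zeta)$ with
\[
B(\zeta)=\begin{cases}0&\mbox{for}\quad\zeta\leq-3,\\ (3+\zeta)/4&\mbox{for}\quad-3\leq\zeta\leq-1,\\ 1+\zeta/2&\mbox{for}\quad|\zeta|\leq1,\\ 3/2&\mbox{for}\quad\zeta\geq1.\end{cases}
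\]
This pair is admissible for small $t$, and $\lambda=\omega(\frac12-B_\zeta)\geq0$.
We claim that
\begin{equation}\label{Claim}
Q\leq\tfrac72\omega\bigl(\tfrac12|\bw|^2+pq\bigr).
\end{equation}
For $\zeta<-3$ we have $Q=\frac12\omega|\bw|^2+(\frac32\omega+c/\sigma)pq$, and the claim is clear.
For $\zeta>-3$ put $S=1+2\max\{\zeta,0\}$, $P=S-B^2$, and $Z=B-1+2\zeta$.
Up to errors $O(t^2|\zeta|)$,
\[
\frac{\bar\tau}{c^2}=S,\qquad\frac{p}{c^2}=P,\qquad\frac{D\zeta}{\omega}=-Z,\qquad\frac{Dp}{\omega c^2}=2P-ZP_\zeta.
\]
In this range $P\simeq|\zeta|$, so that $p\simeq c^2|\zeta|$.
The right-hand side of \eqref{Claim} minus $Q$ equals
$\frac12\omega(A_1|\bw|^2-2A_2c\,\by'\cdot\bw+A_3c^2|\by'|^2)$, where
\[
A_1=\tfrac52-B_\zeta,\quad A_2=\bigl(Z+O(t^2|\zeta|)\bigr)B_\zeta,\quad
A_3=A_1P+ZP_\zeta-(\tfrac12-B_\zeta)S+O(t^2|\zeta|).
\]
Apart from these errors, the coefficients are as follows:
\[
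\begin{array}{c|c|c|c}
&A_1&|A_2|&A_3\\\hline
-3<\zeta<-1&9/4&\leq7/4&\geq23/16\\
|\zeta|<1&2&\frac54|\zeta|&\frac92|\zeta|-\frac74\zeta^2\\
\zeta>1&5/2&0&8\zeta-\frac{21}8
\end{array}
\]
The first row uses $P\geq\frac34$, $ZP_\zeta\geq0$, and $|Z|\leq7$.
In each row $A_1A_3-A_2^2\gtrsim|\zeta|$.
This survives the errors if $t_2$ is small, and \eqref{Claim} follows.

The function $\varkappa=\beta^2-\dot\beta$ is $\frac34t^{-2}$ plus a smooth function, so it is positive and decreasing for small $t$.
Put $H_2=\int(\frac12|\bw|^2+pq+\frac12\varkappa|\by|^2)$.
The terms $\by\cdot\bw$ coming from \eqref{Id} and \eqref{Idy} cancel, and we get $\dot H_2\leq\frac72\omega H_2$.
By \eqref{Early}, $H_2(t_1)\lesssim t_1^4$.
Therefore
\[
H_2(t)\leq\Bigl(\frac{c(t)}{c(t_1)}\Bigr)^{7/2}H_2(t_1)\lesssim t_1^{1/2}=\epsilon^{1/6}\qqu\mbox{for}\quad t_1\leq t\leq t_2.
\]
Together with \eqref{Interp}, this gives the asserted estimate up to the time $t_2$.

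\medskip\noindent
{\bf Step 3.} The interval $[t_2,T]$.
At $t=t_2$ the weight $p$ of Step 2 is comparable to $s|s-\sigma|$.
The functions $\psi$ of Step 2 and of Proposition \ref{PropMov} differ by $O(s|s-\sigma|)$.
Hence $N(t_2)^2\lesssim H_2(t_2)\lesssim\epsilon^{1/6}$.
Proposition \ref{PropMov} with $t_0=t_2$ and \eqref{Interp} complete the proof.
\hfill$\Box$

\section{Approximate solutions}\label{S5}
In the rest of the paper we fix $c^\ini>0$, $T<T_*$, and a profile $\bn^\ini$.

\subsection{Formal solution}
In this subsection the unknowns are formal power series in $\delta$ with smooth coefficients.
A subscript $k$ denotes the coefficient of $\delta^k$, and compositions are defined by Taylor expansion.
The rear edge of the fold is a series $\hat\sigma(t)$ with $\sigma_0=\sigma$ and $\sigma_k(0)=\dot\sigma_k(0)=0$ for $k\geq1$.
We put $\hat c=-\dt\hat\sigma$.

On $\Omega=\{\sigma(t)\leq s\leq1,\ 0\leq t\leq T\}$ we seek $(\hat{\bx},\hat\tau)$ with leading terms $\bx_0=(s-1)\be$ and $\tau_0=c^2+g(s-\sigma)$ such that
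\begin{equation}\label{Outer}
\begin{cases}
\dt^2\hat{\bx}=(\hat\tau\hat{\bx}')'-g\be,\quad|\hat{\bx}'|^2=1,\\
\hat{\bx}(1,t)=\bm0,\quad\hat{\bx}(s,0)=(s-1)\be,\quad\hat\tau(\hat\sigma,t)=\hat c^2.
\end{cases}
\end{equation}
In the fold we use $\xi=(s-\hat\sigma)/\delta\in\mathbb{R}$.
We write the position as $\bX(t)+\delta\bY(\xi,t)$, where $\bX=\hat{\bx}(\hat\sigma,t)$, and the tension as $\hat c^2+\delta P(\xi,t)$.
With $\bU=\bY_\xi$ and $\ba=\ddot{\bX}+g\be+\delta\bY_{tt}$, the equation of motion reads $\ba+2\hat c\bU_t+\hat c_t\bU=(P\bU)_\xi$.
It is satisfied if
\begin{equation}\label{Inner}
\begin{cases}
2\hat c\bU_t=P\bU_\xi-\ba+(\ba\cdot\bU)\bU,\quad P_\xi=\hat c_t+\ba\cdot\bU,\\
\bY(0,t)=\bm0,\quad P(0,t)=0,\quad\bU(\xi,0)=\bn^\ini(\xi).
\end{cases}
\end{equation}
To attach a straight vertical leg with zero tension at $s=0$, we require at $\xi=-1$ that
\begin{equation}\label{Front}
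\dt\Pi(\bX+\delta\bY)=\bm0,\qquad\hat c^2+\delta P=(\hat\sigma-\delta)\hat b,\qquad\mbox{where}\quad\hat b=\hat c_t-\be\cdot\ba(-1,t).
\end{equation}

Let $\Delta$ be the part of $\Omega$ where $s\geq\frac12(1+\sigma^\ini)+t\max_\Omega\sqrt{\tau_0}$.

\begin{lemma}\label{LemG}
Let $f\in C^\infty(\Omega)$ vanish on $\Delta$, and let $h\in C^\infty([0,T])$ vanish at $t=0$.
There exists $\eta\in C^\infty(\Omega)$, vanishing on $\Delta$, such that
\[
\ddot\eta=(\tau_0\eta')'+f,\qquad\eta(\sigma(t),t)=h(t),\qquad\eta(1,t)=\eta(s,0)=0.
\]
\end{lemma}

\begin{proof}
In the variables $r=s-\sigma$ and $t$, the equation is $\eta_{tt}+2c\eta_{rt}+\dot c\eta_r=(gr\eta_r)_r+f$.
It holds to infinite order at $r=0$ if the functions $\eta_j=\partial_r^j\eta|_{r=0}$ satisfy
\[
2c\dot\eta_{j+1}+(\dot c-(j+1)g)\eta_{j+1}=\partial_r^jf|_{r=0}-\ddot\eta_j.
\]
Solve these equations with $\eta_0=h$ and $\eta_{j+1}(0)=0$.
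Borel's lemma gives a smooth function with these derivatives which vanishes at $t=0$ and for $r\geq\frac14(1-\sigma^\ini)$.
After subtracting it, we may assume that $h=0$ and that $f$ vanishes to infinite order at $r=0$.

Extend $f$ by zero, and $\tau_0$ as a smooth positive function, to $[0,1]\times[0,T]$.
Solve the homogeneous Dirichlet problem with zero Cauchy data.
The solution is smooth because $f$ vanishes near the two initial corners.
By finite speed of propagation it vanishes on $\Delta$, and also for $s\leq\sigma(t)$, since $s=\sigma(t)$ is a characteristic.
\end{proof}

\begin{lemma}\label{LemF}
The problem \eqref{Outer}--\eqref{Front} has a formal solution such that $\bU_0(\Sigma(z,t),t)=\bn(z,t)$, $|\bU|^2=1$, and $\bx_k=\bm0$ on $\Delta$ for $k\geq1$.
With $s=\hat\sigma+\delta\xi$, it satisfies
\begin{equation}\label{Match}
\begin{cases}
\bX+\delta\bY=\hat{\bx}(s,t),\quad\hat c^2+\delta P=\hat\tau(s,t)&\mbox{for}\quad\xi\geq0,\\
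\bU=-\be,\quad\hat c^2+\delta P=\hat bs&\mbox{for}\quad\xi\leq-1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Leading order.
We have $\ba_0=(g-\dot c)\be$, and \eqref{Front} reduces to \eqref{ODE}.
By \eqref{ODE},
\[
2c\dot k_+=-gk_+,\qquad2c\dot k_-=(g-2\dot c)k_-,\qquad2c\dot k_0=-\dot ck_0.
\]
Therefore \eqref{Law} gives $2cJ_t=-(\dot c+\ba_0\cdot\bn)J$ and $2c(J\bn)_t=-\dot cJ\bn-J\ba_0$, whence $2c\bn_t=-\ba_0+(\ba_0\cdot\bn)\bn$.
So $\bU_0(\Sigma,t)=\bn$ and $P_0(\Sigma,t)=-2c\Sigma_t$ solve \eqref{Inner} at leading order.
Since $k_\pm\leq1$, we have $J\leq1$ and $\Sigma(-1,t)\geq-1$.

\medskip\noindent
{\bf Step 2.} Order $k\geq1$.
Suppose that the lower coefficients are known.
We determine the new ones in the following order.
\begin{enumerate}
\item[(i)]
The constraint $2\be\cdot\bx_k'=-\sum_{j=1}^{k-1}\bx_j'\cdot\bx_{k-j}'$ and the condition at $s=1$ determine $\be\cdot\bx_k$.
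It vanishes on $\Delta$ and at $t=0$.
\item[(ii)]
The horizontal equation is $\Pi\ddot{\bx}_k=(\tau_0\Pi\bx_k')'+\sum_{j=1}^{k-1}(\tau_j\Pi\bx_{k-j}')'$.
The first condition in \eqref{Front} prescribes the time derivative of $\Pi\bx_k(\sigma(t),t)$ in terms of lower coefficients.
Lemma \ref{LemG} provides $\Pi\bx_k$.
\item[(iii)]
The difference $\be\cdot\bX_k-\sigma_k$ is now known.
The second condition in \eqref{Front} therefore prescribes $2\sigma\ddot\sigma_k-2c\dot\sigma_k-(c^2/\sigma)\sigma_k$, which determines $\sigma_k$.
\item[(iv)]
The vertical equation determines $\tau_k'$, and the last condition in \eqref{Outer} determines $\tau_k(\sigma(t),t)$.
\item[(v)]
In the coordinates $(z,t)$ given by $\xi=\Sigma(z,t)$, the equations \eqref{Inner} become, up to known terms,
\[
2c\,\dt\bU_k=P_k\partial_\xi\bU_0+(\ba_0\cdot\bU_k)\bn+(\ba_0\cdot\bn)\bU_k,\qquad P_k=\int_0^z\ba_0\cdot\bU_kJ\,\dd z.
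\]
This is a linear ordinary differential equation in $C^j(I)$, for every $j$ and every compact interval $I$ containing $0$.
It has a unique smooth solution with $\bU_k|_{t=0}=\bm0$.
\end{enumerate}

\noindent
{\bf Step 3.} Remaining properties.
The series $h=|\bU|^2-1$ solves $2\hat ch_t=Ph_\xi+2(\ba\cdot\bU)h$ with zero initial value, so it vanishes order by order.
The series $\delta^{-1}(\hat{\bx}(s,t)-\bX)$ and $\delta^{-1}(\hat\tau(s,t)-\hat c^2)$ solve \eqref{Inner} for $\xi\geq0$, with the same leading terms $\xi\be$ and $g\xi$ as $\bY$ and $P$.
The uniqueness in (v) gives the first line of \eqref{Match}.

The region $\xi\leq\Sigma(-1,t)$ contains the line $\xi=-1$, and $\bU_0=-\be$ there.
Suppose that $\bU_j=\bm0$ in this region for $1\leq j<k$.
Then $\ba_0,\ldots,\ba_k$ are independent of $\xi$ there, and vertical by \eqref{Front}.
So the equation for $\bU_k$ in (v) is homogeneous for $z\leq-1$ and does not involve $P_k$, and hence $\bU_k=\bm0$.
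Thus $\bU=-\be$ and $P_\xi=\hat b$ in this region, and \eqref{Front} gives the second line of \eqref{Match}.
\end{proof}

\subsection{Summation of the series}
We sum each series by Borel's procedure $\sum_k\chi(L_k\delta)\delta^kf_k$, which preserves the common zeros of the coefficients.
The coefficients on $\Omega$ are first extended smoothly across $s=\sigma$.
Let $\sigma^\delta$ and $b^\delta$ be the sums of $\hat\sigma$ and $\hat b$.
From now on $c^\delta=-\dot\sigma^\delta$ and $\xi=(s-\sigma^\delta)/\delta$.

For the tangent and the tension we use $(-\be,b^\delta s)$ where $\xi\leq-2$, the inner sums where $-1\leq\xi\leq0$, and the outer sums where $\xi\geq1$.
We join them by a fixed partition of unity in $\xi$ and normalize the tangent to unit length.
This defines $(\bu^\ap,\tau^\ap)$.
We put $\bx^\ap=-\int_s^1\bu^\ap$.

\begin{proposition}\label{PropApp}
The following holds for small $\delta$, where smoothness includes $\delta=0$.
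\begin{enumerate}
\item[\rm(1)]
For $\xi\leq-2$ we have $\bu^\ap=-\be$ and $\tau^\ap=b^\delta s$.
For $\xi\geq1$, the functions $\delta^{-1}(\bu^\ap-\be)$ and $\tau^\ap$ are smooth in $(s,t,\delta)$.
For $|\xi|\leq3$, the functions $\bu^\ap$ and $\delta^{-1}(\tau^\ap-(c^\delta)^2)$ are smooth in $(\xi,t,\delta)$.
\item[\rm(2)]
The residual $\bm f=\ddot{\bx}^\ap-(\tau^\ap\bu^\ap)'+g\be$ and each of its derivatives are $O(\delta^\infty)$.
\item[\rm(3)]
The pair $(\bx^\ap,\tau^\ap)$ satisfies all the displayed relations in Theorem \ref{Th2}.
In addition, $|\ds\tau^\ap|+|\dt\tau^\ap|\lesssim1$, and $\bx^\ap=(s-1)\be$ on $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (1) holds by construction.
By Lemma \ref{LemF}, neither the partition of unity nor the normalization changes the Taylor series in $\delta$.
Hence the Taylor series of $\bm f$ vanishes for $\xi\geq1$ in the variables $(s,t)$, and for $|\xi|\leq3$ in the variables $(\xi,t)$.
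A derivative in $s$ or $t$ costs at most a factor $\delta^{-1}$, and $\bm f$ is independent of $s$ for $\xi\leq-2$.
This proves (2).

Property (3) is read off from the initial conditions, the leading terms, and Lemma \ref{LemF}.
For the velocity, note that it is $\dot{\bX}+\hat c\bU+\delta\bY_t$ in the fold.
For the curvature, the linear map $(1,\bn^\ini)\mapsto(J,J\bn)$ multiplies the Minkowski form by $k_0^2$.
Therefore $J|\partial_z\bn|=k_0|\partial_z\bn^\ini|$ and $|\partial_\xi\bU_0|=k_0J^{-2}|\partial_z\bn^\ini|$.
\end{proof}

\section{Energy estimate for a linearized system}\label{S6}
In this section $\bu$ stands for $\bu^\ap$.
We put $s_*=\frac12\sigma(T)$ and consider sufficiently regular solutions of
\begin{equation}\label{Lin}
\begin{cases}
\ddot{\by}=(\tau^\ap\by'+\nu\bu)'+\bm F,\quad\bu\cdot\by'=h,\\
\by(1,t)=\bm0,\quad\nu(0,t)=0,\quad\by'=\bm0\ \mbox{ for }\ s\leq s_*.
\end{cases}
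\end{equation}
Fix a cut-off function $\chi$ which vanishes for $s\leq s_*/2$ and equals one for $s\geq s_*$.
We use the notation of \eqref{Eqw} with
\[
\tau_*=\tau^\ap,\qquad\psi=\chi\sqrt{\tau^\ap-\delta},\qquad\beta=\frac{\chi D\tau^\ap}{4(\tau^\ap-\delta)},
\]
so that $p\by'=\delta\by'$ and $\rho\by'=\bm0$.

\begin{proposition}\label{PropLin}
There is a functional $E\simeq\|D\by\|^2+\delta\|\by'\|^2+\|\by\|^2$ such that
\[
\dot E\lesssim E+\|\bm F\|E^{1/2}+\bigl(\|\nu\|_{L^\infty}+E^{1/2}\bigr)\bigl(\|h\|_{W^{1,1}}+\|\dot h\|_{L^1}\bigr).
\]
\end{proposition}

\begin{proof}
Write $N^2=\|D\by\|^2+\delta\|\by'\|^2+\|\by\|^2$, and let $\Gamma$ be the interval $|s-\sigma^\delta|\leq3\delta$.
On $\Gamma$ we have $\psi=c^\delta+\delta\psi_1$ with $\psi_1$ smooth in $(\xi,t,\delta)$.
In these variables $D=\dt-\psi_1\partial_\xi$, and $\beta=\dot c^\delta/(2c^\delta)+\delta\beta_1$ with $\beta_1$ smooth.
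By Proposition \ref{PropApp}, the functions $\psi'$, $\beta$, $\beta'$, $D\beta$, and $D(\beta')$ are therefore bounded on $[0,1]$.
Moreover,
\begin{equation}\label{Du}
\begin{cases}
|D\bu|+|D^2\bu|+\delta|\bu'|+\delta|(D\bu)'|\lesssim1&\mbox{on}\quad\Gamma,\\
|D\bu|+|D^2\bu|+|\bu'|+|(D\bu)'|\lesssim\delta&\mbox{off}\quad\Gamma.
\end{cases}
\end{equation}

\noindent
{\bf Step 1.} Correction of the multiplier.
Applying $D$ to $\bu\cdot\by'=h$, we get
\[
\bu\cdot\bw'=d+Dh+\lambda h,\qquad d=-D\bu\cdot\by'+\beta'\bu\cdot\by.
\]
We put $\mu=-\int_s^1d$ and $\mu_0=\mu(0,t)$, and define
\[
\bm k=\mu\bu-\tfrac12\mu_0\bigl(\bu-\bu(1,t)\bigr),\qquad\bW=\bw-\bm k.
\]
Then $\bm k(1,t)=\bm0$ and $\bu\cdot\bW'=Dh+\lambda h$.
By \eqref{Du}, $|\mu|\lesssim\delta^{1/2}\|\by'\|+\|\by\|$ and $\|\bm k'\|\lesssim\delta^{-1/2}N$.
In particular $E:=\|\bW\|^2+\delta\|\by'\|^2+\|\by\|^2\simeq N^2$.

We claim that $\|D\bm k\|\lesssim N$.
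Use the formula $D\int_s^1\phi=(\psi\phi)|_{s=1}+\int_s^1(D\phi-\psi'\phi)$ and integrate by parts.
The boundary terms at $s=1$ cancel, since $\by=\bm0$ and $D\by=-\psi\by'$ there, and we find
\[
D\mu=-D\bu\cdot D\by+\int_s^1\bigl\{D^2\bu\cdot\by'-(D\bu)'\cdot D\by-(D-\psi')(\beta'\bu\cdot\by)\bigr\}.
\]
Let $G(s)=-\int_{(s,1)\cap\Gamma}(D\bu)'\cdot D\by$.
Then \eqref{Du} gives
\[
|G|\lesssim\delta^{-1/2}N,\qquad D\mu=G+O(N+|D\by|),\qquad\dot\mu_0=G(0)+O(N).
\]
It remains to estimate $G\bu-\frac12G(0)(\bu-\bu(1,t))$.
Its norm in $L^2(\Gamma)$ is $O(N)$, because $\Gamma$ has length $6\delta$.
To the right of $\Gamma$ we have $G=0$ and $\bu=\be+O(\delta)$.
To the left we have $G=G(0)$ and $\bu=-\be$.
On both sides the expression is $O(\delta|G(0)|)$, which proves the claim.

\medskip\noindent
{\bf Step 2.} Energy estimate.
Put $\tilde\mu=\mu-\frac12\mu_0$ and $\tilde\nu=\nu-2\psi\tilde\mu$.
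We have $D_+\bm k=D\bm k+(2\psi\tilde\mu\bu)'-2\psi'\tilde\mu\bu$, so that \eqref{Eqw} yields
\[
D_+\bW=(\delta\by'+\tilde\nu\bu)'+\bm F+\bm r,\qquad\|\bm r\|\lesssim N.
\]
Multiply by $\bW$ and integrate.
We use $\bW=-\psi\by'$ at $s=1$ and
\[
\delta\int\by'\cdot\bW'=\frac\delta2\ddt\|\by'\|^2-\frac\delta2(\psi|\by'|^2)|_{s=1}+O(N^2).
\]
The outcome is
\begin{align*}
&\frac12\ddt\bigl(\|\bW\|^2+\delta\|\by'\|^2\bigr)+\frac12(\psi\tau^\ap|\by'|^2)|_{s=1}\\
&\qquad=\int\bm F\cdot\bW-(\tilde\nu\psi h)|_{s=1}-\int\tilde\nu(Dh+\lambda h)+O(N^2).
\end{align*}
Since \eqref{Idy} is valid here as well, the assertion follows.
\end{proof}

\section{Estimates for the tension and higher derivatives}\label{S7}
We need a bound for Green's function which does not depend on the curvature.
The following one is due to Preston \cite[Section 3]{Pr}; we include its short proof.

\begin{lemma}\label{LemGreen}
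Let $0\leq V\in L^1$.
The solution of $-\nu''+V\nu=h$ with $\nu(0)=0$ and $\nu'(1)=a$ satisfies $\|\nu'\|_{L^\infty}\leq|a|+\|h\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $\phi_0$ and $\phi_1$ solve the homogeneous equation with $(\phi_0,\phi_0')(0)=(0,1)$ and $(\phi_1,\phi_1')(1)=(1,0)$.
Both are non-negative and convex, $\phi_0'>0\geq\phi_1'$, and $\phi_0'\phi_1+\phi_0|\phi_1'|\equiv\phi_0'(1)$.
In the formula
\[
\phi_0'(1)\nu'(s)=a\phi_0'(s)+\int_0^s\phi_1'(s)\phi_0(r)h(r)\,\dd r+\int_s^1\phi_0'(s)\phi_1(r)h(r)\,\dd r,
\]
convexity bounds each kernel in absolute value by its value at $s=r$, and hence by $\phi_0'(1)$.
Also $\phi_0'(s)\leq\phi_0'(1)$.
\end{proof}

The point of the next lemma is that the bound is polynomial in the lower norms.

\begin{lemma}\label{LemHigh}
Let $j\geq2$, $T_1\leq T$, and $M\geq1$.
Let $(\bx,\tau)$ solve \eqref{Eq}, with $\bu=\bx'\in\bigcap_{i=0}^{j+1}C^i([0,T_1];H^{j+1-i})$.
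Suppose that $\bu=-\be$ for $s\leq s_*$ and that, on $[0,T_1]$,
\[
\tau\geq C_0^{-1}s,\qquad|\tau'|+|\dot\tau|\leq C_0,\qquad\tn{\bu(t)}_j+\tn{\bu(0)}_{j+1}\leq M.
\]
Then $\tn{\bu(t)}_{j+1}\leq CM^n$, where $n=n(j)$ and $C=C(j,C_0,s_*,T)$.
\end{lemma}

\begin{proof}
We write $\cP$ for any quantity of the form $CM^n$, and put $Z=\tn{\bu}_{j+1}$ and $\bz=\dt^j\bu$.
Derivatives of $\bu$ of order at most $j-1$ are bounded by $\cP$ in $L^\infty$.

\medskip\noindent
{\bf Step 1.} The tension.
Differentiate \eqref{BVP} in $t$, apply Lemma \ref{LemGreen}, and use the equation for further derivatives in $s$.
By induction on $i$,
\[
\|\dt^i\tau\|_{H^{j+1-i}}\leq\cP\quad\mbox{for}\quad i\leq j-1,\qquad\|\dt^j\tau\|_{H^2}\leq\cP(1+Z).
\]
The function $\nu=\dt^j\tau$ satisfies $\nu(0)=0$, $\nu'(1)=g\be\cdot\bz(1)$, and
\[
-\nu''+|\bu'|^2\nu=2\dot{\bu}\cdot\bm h'-2\tau\bu'\cdot\bz'+h_1,\qquad\|h_1\|_{L^1}\leq\cP.
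\]
Here $\bm h=\dt^{j-1}(\tau\bu)'$, so that $\|\bm h\|\leq\cP$ and $\bm h'=\dot{\bz}$.
The traces of $\bm h$ and $\bz$ at $s=1$ are thus bounded by $\cP(1+Z^{1/2})$.
Testing the equation with $\nu$ and integrating the first two terms on the right by parts, we get $\|\nu\|_{H^1}\leq\cP(1+Z^{1/2})$.

\medskip\noindent
{\bf Step 2.} Derivatives in $s$.
For $s\geq s_*$, the equations $\ddot{\bu}=(\tau\bu)''$ and \eqref{BVP} give
\[
\bu''=\tau^{-1}\bigl(\ddot{\bu}-2\tau'\bu'+|\dot{\bu}|^2\bu\bigr)-|\bu'|^2\bu.
\]
For any derivative $\partial^{j-1}$ of order $j-1$ it follows that $\|\partial^{j-1}\bu''\|\leq C\|\partial^{j-1}\ddot{\bu}\|+\cP$.
Repeated use of this bound gives $Z\leq C(\|\dot{\bz}\|+\|\bz'\|)+\cP$.

\medskip\noindent
{\bf Step 3.} Derivatives in $t$.
Apply $\dt^j$ to $\ddot{\bu}=(\tau\bu)''$ and to the relation $\bu'=g\tau^{-1}(\be-(\be\cdot\bu)\bu)$, which holds at $s=1$.
By Step 1,
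\[
\ddot{\bz}-\tau\bz''=\nu''\bu+\bm F,\qquad\|\bm F\|\leq CZ+\cP(1+Z^{1/2}),\qquad|\bz'(1)|\leq\cP(1+Z^{1/2}).
\]
The term $CZ$ accounts for $j\dot\tau\dt^{j-1}\bu''+2\tau'\bz'$.
Differentiating $|\bu|^2=1$ shows that $\|\bu\cdot\dot{\bz}\|+\|\bu\cdot\bz'\|\leq\cP$.

Take $l=\frac12(s_*/C_0)^{1/2}$ and multiply the equation by $2(\dot{\bz}-l\bz')$.
The functional $\mathcal E=\int(|\dot{\bz}|^2+\tau|\bz'|^2-2l\dot{\bz}\cdot\bz')$ is equivalent to $\|\dot{\bz}\|^2+\|\bz'\|^2$, and
\[
\dot{\mathcal E}+l|\dot{\bz}(1)|^2\leq C|\bz'(1)||\dot{\bz}(1)|+CZ^2+\cP(1+Z^{3/2}).
\]
At the stated regularity this computation is justified by dividing the equation by $\tau$, mollifying in $t$, and using Friedrichs' lemma.
Young's inequality and Step 2 give $\dot{\mathcal E}\leq C\mathcal E+\cP$ with $C$ independent of $M$.
Gronwall's inequality proves the lemma.
\end{proof}

\section{Solutions with a narrow fold}\label{S8}
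\subsection{Proof of Theorem \ref{Th2}}
Let $X^m$ be the space of functions $f$ on $(0,1)$ such that $f(|\cdot|^2)$ belongs to $H^m$ of the unit disc.
We only use that $H^m\hookrightarrow X^m\hookrightarrow H^{[m/2]}$, and that $X^m$ and $H^m$ coincide away from $s=0$; see \cite{IT1}.
We rely on the following case of the local well-posedness theorem.

\begin{theorem}[Iguchi and Takayama \cite{IT1,IT2}]\label{ThIT}
Given an integer $m\geq8$ and $M_0,a_0>0$, there is a time $T_0>0$ with the following property.
Let the initial position and velocity be bounded by $M_0$ in $X^m\times X^{m-1}$ and satisfy $|\bx'|=1$ and $\bx'\cdot\dot{\bx}'=0$.
Assume that the tension given by \eqref{BVP} is initially at least $2a_0s$, and that the values $\dt^i\bx(1,0)$ computed from the equations vanish for $i\leq m-1$.
Then \eqref{Eq} has a unique solution with these data such that $\bx\in\bigcap_{i=0}^mC^i([0,T_0];X^{m-i})$ and $\tau\geq a_0s$.
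\end{theorem}

We take the initial position and velocity of $\bx^\ap$.
Near $s=1$ they are $(s-1)\be$ and $\bm0$.
By induction on $i$, \eqref{BVP} and \eqref{Eq} give $\dt^i(\tau'-g)=0$ and $\dt^{i+2}\bx=\bm0$ at $t=0$ near $s=1$.
Thus the compatibility conditions hold to all orders.
The estimate \eqref{Nu} below, at $t=0$, shows that the initial tension is comparable to $s$.

Fix $m\geq8$, and let $(\bx,\tau)$ be the solution given by Theorem \ref{ThIT}.
We put $\bu=\bx'$, $\by=\bx-\bx^\ap$, and $\nu=\tau-\tau^\ap$.
The letter $K$ denotes exponents independent of $\delta$ and $m$.

\medskip\noindent
{\bf Step 1.} The tension.
The function $\nu$ satisfies $\nu(0)=0$ and
\[
\begin{cases}
-\nu''+|\bu'|^2\nu=(\dot{\bu}+\dot{\bu}^\ap)\cdot\dot{\by}'-\tau^\ap(\bu+\bu^\ap)'\cdot\by''-\bu^\ap\cdot\bm f',\\
\nu'(1)=(g\be\cdot\by'+\bu^\ap\cdot\bm f)|_{s=1}.
\end{cases}
\]
Apply Lemma \ref{LemGreen} to this problem and to its time derivative.
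As long as $\tn{\by'}_2\leq1$, we obtain for some $K_0$
\begin{equation}\label{Nu}
\|\nu\|_{H^2}\lesssim\delta^{-K_0}\tn{\by'}_1+O(\delta^\infty),\qquad
\|\dot\nu'\|_{L^\infty}\lesssim\delta^{-K_0}\tn{\by'}_2+O(\delta^\infty).
\end{equation}
The equation $\ddot{\by}'=(\tau^\ap\by'+\nu\bu)''-\bm f'$ then gives
\begin{equation}\label{Ytt}
\tn{\by'}_2\lesssim\delta^{-K}\bigl(\|\by\|_{H^3}+\|\dot{\by}\|_{H^2}\bigr)+O(\delta^\infty).
\end{equation}
At $t=0$ we have $\by=\dot{\by}=\bm0$, and the same argument gives $\|\nu\|_{H^2}+\tn{\by'}_2=O(\delta^\infty)$ without any assumption.

Suppose now that the solution exists on $[0,T_1]$, where $T_1\leq T$, and satisfies there
\begin{equation}\label{Boot}
\tn{\by'}_2\leq\delta^{K_0+1}.
\end{equation}
By \eqref{Nu} and Proposition \ref{PropApp}, we have $\tau\simeq s$, $|\tau'|\lesssim1$, $|\dot\tau|\lesssim s$, and $|\tau-\bar\tau|\lesssim\delta$.

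\medskip\noindent
{\bf Step 2.} The free leg remains straight.
Let $\gamma$ solve $\dot\gamma=-\sqrt{\tau(\gamma,t)}$ with $\gamma(0)=\sigma^\ini-\delta$.
We have $\dot\sigma=-\sqrt{\bar\tau(\sigma,t)}$, and $\sqrt{\bar\tau}$ is Lipschitz for $s\geq s_*$.
Hence $\gamma=\sigma+O(\delta)>s_*$.
Multiply $\tau\ddot{\bu}=(\tau^2\bu')'+\tau\tau''\bu$ by $\dot{\bu}$ and integrate over $(0,\gamma)$.
The last term drops out, and the flux at $s=\gamma$ is non-positive.
Therefore
\[
\ddt\int_0^\gamma\bigl(\tau|\dot{\bu}|^2+\tau^2|\bu'|^2\bigr)\lesssim\int_0^\gamma\bigl(\tau|\dot{\bu}|^2+\tau^2|\bu'|^2\bigr).
\]
The integral vanishes at $t=0$, so that $\bu=-\be$ for $s\leq s_*$.

\medskip\noindent
{\bf Step 3.} Improvement of \eqref{Boot}.
The equations and \eqref{BVP} at $t=0$ give $\tn{\bu(0)}_3\lesssim\delta^{-K}$.
Lemma \ref{LemHigh} with $j=2$ now yields $\|\by\|_{H^4}+\|\dot{\by}\|_{H^3}\lesssim\delta^{-K}$.
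The pair $(\by,\nu)$ solves \eqref{Lin} with
\[
\bm F=(\nu\by')'-\bm f,\qquad h=-\tfrac12|\by'|^2.
\]
Since $\|\by\|_{H^1}+\|\dot{\by}\|\lesssim\delta^{-1/2}E^{1/2}$, interpolation gives
\[
\tn{\by'}_1\lesssim\delta^{-K}E^{1/3},\qquad\|\by\|_{H^3}+\|\dot{\by}\|_{H^2}\lesssim\delta^{-K}E^{1/6}.
\]
We also have $\|(\nu\by')'\|\lesssim\|\nu\|_{H^2}\tn{\by'}_1$ and $\|h\|_{W^{1,1}}+\|\dot h\|_{L^1}\lesssim\|\by'\|\tn{\by'}_1$.
By Proposition \ref{PropLin} and \eqref{Nu},
\[
\dot E\lesssim E+\delta^{-K}E^{7/6}+O(\delta^\infty),\qquad E(0)=0.
\]
While $E\leq\delta^{6K}$, the middle term is at most $E$.
By continuity, $E=O(\delta^\infty)$ on $[0,T_1]$, uniformly in $T_1$.
Then \eqref{Ytt} gives $\tn{\by'}_2=O(\delta^\infty)$, which strictly improves \eqref{Boot} for small $\delta$.

\medskip\noindent
{\bf Step 4.} Continuation.
It follows that \eqref{Boot} persists as long as the solution exists in $[0,T]$.
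For fixed $\delta$, Lemma \ref{LemHigh} with $j=2,\ldots,m-2$ bounds $(\bx,\dot{\bx})$ in $H^m\times H^{m-1}$.
We have $\tau\gtrsim s$, and the compatibility conditions hold at each time because $\bx(1,t)\equiv\bm0$.
Repeated use of Theorem \ref{ThIT} therefore extends the solution to $[0,T]$.

The smallness required of $\delta$ does not depend on $m$, so the solution is smooth by uniqueness.
Finally, $\|\by\|_{C^2}+\|\nu\|_{C^1}+\|\ddot{\by}\|_{L^\infty}=O(\delta^\infty)$.
Thus the assertions of the theorem follow from Proposition \ref{PropApp} (3).
\hfill$\Box$

\subsection{Proof of Corollary \ref{Cor}}
On $[0,T_*)$ we have $\sigma c^2\simeq1$, and hence $k_+\simeq1$ and $k_0^2\simeq k_-\simeq(T_*-t)^{1/3}$.
Let $z_*$ be the first point at which $n_3(z_*,t)=0$.
On $[-1,z_*]$ we have $J\leq J(1-n_3)\leq2k_-$.
So $\bU_0$ turns through a right angle on a $\xi$-interval of length at most $2k_-$.
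This gives $\kappa\geq\pi/(4k_-)$.

For the upper bound put $\phi=|\bn^\ini+\be|=(2+2n_3^\ini)^{1/2}$.
This function is non-decreasing.
The Landau--Kolmogorov inequality on $(-\infty,z]$ therefore gives $|\partial_z\bn^\ini(z)|\leq C_\theta\phi(z)^{1-\theta}$ for each $\theta\in(0,1)$.
Since $J\gtrsim\phi^2+k_-$, we conclude that
\[
\kappa\lesssim k_-^{1/2}\sup_{\phi\geq0}\frac{\phi^{1-\theta}}{(\phi^2+k_-)^2}\lesssim k_-^{-1-\theta/2}.
\]
As $\theta$ is arbitrary, the corollary is proved.
\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{CM} Calkin, M. G., March, R. H.: The dynamics of a falling chain: I. Am. J. Phys. 57 (1989), 154--157.
\bibitem{Da} Dafermos, C. M.: The second law of thermodynamics and stability. Arch. Rational Mech. Anal. 70 (1979), 167--179.
\bibitem{DH} Dehadrai, A. R., Hanna, J. A.: Anomalous curvature evolution and geometric regularization of energy focusing in the snapping dynamics of a flexible body. arXiv:2206.07864.
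\bibitem{Di} DiPerna, R. J.: Uniqueness of solutions to hyperbolic conservation laws. Indiana Univ. Math. J. 28 (1979), 137--188.
\bibitem{Gu} Gu\`es, O.: D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires. Asymptotic Anal. 6 (1993), 241--269.
\bibitem{Ha} Hamel, G.: Theoretische Mechanik. Springer, Berlin (1949).
\bibitem{He} Healey, T. J.: Stability of axial motions of nonlinearly elastic loops. Z. Angew. Math. Phys. 47 (1996), 809--816.
\bibitem{IT1} Iguchi, T., Takayama, M.: A priori estimates for solutions to equations of motion of an inextensible hanging string. arXiv:2309.01400.
\bibitem{IT2} Iguchi, T., Takayama, M.: Well-posedness of the initial boundary value problem for the motion of an inextensible hanging string. arXiv:2502.16904.
\bibitem{IT3} Iguchi, T., Takayama, M.: Non-stationary motion of an inextensible closed string. arXiv:2611.20814.
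\bibitem{Ku} Kucharski, W.: Zur Kinetik dehnungsloser Seile mit Knickstellen. Ing.-Arch. 12 (1941), 109--123.
\bibitem{OV} O'Reilly, O. M., Varadi, P. C.: A treatment of shocks in one-dimensional thermomechanical media. Contin. Mech. Thermodyn. 11 (1999), 339--352.
\bibitem{Pr} Preston, S. C.: The motion of whips and chains. J. Differential Equations 251 (2011), 504--550.
\bibitem{Re} Reeken, M.: The equation of motion of a chain. Math. Z. 155 (1977), 219--237.
\bibitem{SSST} Schagerl, M., Steindl, A., Steiner, W., Troger, H.: On the paradox of the free falling folded chain. Acta Mech. 125 (1997), 155--168.
\bibitem{SV} \c{S}eng\"ul, Y., Vorotnikov, D.: Generalized solutions for inextensible string equations. J. Differential Equations 262 (2017), 3610--3641.
\bibitem{Se} Serre, D.: Un mod\`ele relax\'e pour les c\^ables inextensibles. RAIRO Mod\'el. Math. Anal. Num\'er. 25 (1991), 465--481.
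\bibitem{TPG} Tomaszewski, W., Pieranski, P., G\'eminard, J.-C.: The motion of a freely falling chain tip. Am. J. Phys. 74 (2006), 776--783.
\bibitem{Vi} Virga, E. G.: Chain paradoxes. Proc. R. Soc. A 471 (2015), 20140657.
\bibitem{WY} Wong, C. W., Yasui, K.: Falling chains. Am. J. Phys. 74 (2006), 490--496.
\end{thebibliography}
\end{document}
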